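\documentclass{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}\newcommand{\cX}{\mathcal X}\newcommand{\cK}{\mathcal K}
\newcommand{\gr}{\operatorname{gr}}\newcommand{\eps}{\epsilon}

\title[Additive largeness in sparse semigroups]{Multiplicative density and arithmetic progressions in sparse semigroups of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergelson and Glasscock showed that sets of positive multiplicative density in a subsemigroup $R$ of $(\N,\cdot)$ contain arbitrarily long arithmetic progressions, provided that $R$ is already additively large or is the set of norms from a number field. We replace these hypotheses by a condition on the size of $R$ alone. If $R$ has $N^{1-o(1)}$ elements up to $N$ along a sequence of $N$'s, then every set of positive multiplicative density in $R$ contains arbitrarily large arithmetic and geo-arithmetic patterns. The exponent $1$ cannot be lowered. The main step is a finitary theorem: for every $k$ there is an $\eps>0$ such that, for large $M$, any set of $M^{1-\eps}$ positive integers up to $M$ has an iterated product set containing a $k$-term arithmetic progression.
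\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A subset of $\N=\{1,2,\dots\}$ is \emph{AP-rich} if it contains arbitrarily long arithmetic progressions; all progressions in this paper are non-constant. For a subsemigroup $R$ of $(\N,\cdot)$ and $A\subseteq R$, the \emph{upper Banach density} $d^*_{(R,\cdot)}(A)$ is the supremum of $\nu(A)$ over all invariant means $\nu$ on $R$.

Bergelson and Glasscock \cite{BG} established three ways in which multiplicative largeness forces additive largeness. We are concerned with the one that has the weakest multiplicative hypothesis, positive density. In $\N$ it takes the following forms, the first of which is due to Bergelson.

\medskip\noindent\textbf{Theorem A} (\cite[Theorems 3.2 and 3.15]{B}). \emph{If $d^*_{(\N,\cdot)}(A)>0$, then for all $k$ and $n$ the set $A$ contains a geo-arithmetic pattern}
\begin{equation}\label{geo}
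\{z(x+jd)^i \mid 0\le j<k,\ 1\le i\le n\},\qquad x,d,z\in\N.
\end{equation}

\noindent\textbf{Theorem B} (\cite[Theorem 8.8]{BG}). \emph{The same is true if $d^*_{(R,\cdot)}(A)>0$ for a subsemigroup $R$ of positive additive upper Banach density.}

\medskip\noindent\textbf{Theorem C} (\cite[Theorem 8.7]{BG}). \emph{Let $R$ consist of the absolute norms of the non-zero integers of a number field. If $d^*_{(R,\cdot)}(A)>0$, then $A$ is AP-rich.}

\medskip
These results, like the general \cite[Theorem 8.2]{BG}, pass to $A$ additive structure that is known to be present in $R$ for some other reason. That reason is Szemer\'edi's theorem \cite{Sz} in Theorems A and B, and the Green--Tao theorem \cite{GT} in Theorem C.

Later work enlarges the supply of such semigroups. The recent proof of Erd\H os's conjecture \cite{O} applies whenever $\sum_{r\in R}1/r=\infty$, and \cite{TW} extends the Green--Tao theorem to sparser sets of primes. Results that ignore the multiplication in $R$ meet a barrier, however: Behrend's sets \cite{Be} have $N\exp(-O(\sqrt{\log N}))$ elements up to $N$ and no three-term progression. Multiplicative structure has been exploited for particular classes of sets, notably in Matthiesen's work on multiplicative functions \cite{Ma} and in Harper's version of Roth's theorem for very smooth numbers \cite{Hp}.

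\subsection{Results}

Define the \emph{growth exponent} of $R\subseteq\N$ by
\[\gr(R)=\limsup_{N\to\infty}\frac{\log|R\cap[1,N]|}{\log N}.\]
Our main theorem assumes nothing about the additive structure of $R$, its generators, or its distribution in residue classes.

\medskip\noindent\textbf{Theorem \ref{main}} (special case). \emph{Let $R$ be any subsemigroup of $(\N,\cdot)$ with $\gr(R)=1$. If $A\subseteq R$ and $d^*_{(R,\cdot)}(A)>0$, then $A$ is AP-rich and contains patterns \eqref{geo} for all $k$ and $n$.}

\medskip
This contains Theorem A. It also contains Theorem C and adds geo-arithmetic patterns to it, since norms have growth exponent $1$ by \cite[Lemma 8.6]{BG}. It applies beyond Behrend's barrier: the $o(1)$ in $N^{1-o(1)}$ may decay arbitrarily slowly. The hypothesis on the exponent is the best possible.

\medskip\noindent\textbf{Theorem \ref{sharp}} (special case). \emph{For every $\alpha<1$ there is a subsemigroup $R$ with $\gr(R)\ge\alpha$ which is not AP-rich.}

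\medskip
Theorem \ref{main} is derived from the following statement about finite sets.

\medskip\noindent\textbf{Theorem \ref{finite}.} \emph{For every $k\ge3$ there are $\eps_k,C_k>0$ with the following property. If $M$ is large and $B\subseteq\{1,\dots,M\}$ has at least $M^{1-\eps_k}$ elements, then for some $m\le(\log M)^{C_k}$ the set $\{b_1\cdots b_m\mid b_i\in B\}$ contains a $k$-term arithmetic progression.}

\medskip
We do not determine the best value of $\eps_k$; see Section \ref{sec:ex}.

The proof has two parts. First, a weighted count of progressions is expressed, up to a power-saving error, in terms of the characters $\chi(n)n^{it}$. This rests on a bilinear estimate in the spirit of Gowers's additive quadruple argument \cite{Go} and the degree lowering of Peluse and Prendiville \cite{PP}. We prove the estimate but claim no novelty for it.

The main difficulty is to show that the resulting expression does not vanish. There may be $M^{\eps}$ characters that are almost constant on $B$, and their contributions, taken in absolute value, can far exceed that of the trivial character. Making the common difference divisible by their conductors does not settle the matter, since this can bring further characters into play. We instead cancel the characters having a local component of small order by reweighting the progressions, and we prove in Proposition \ref{sparse} that the others are rare. That proposition was suggested by Karger's bound for the number of small cuts in a graph \cite{Ka} and its version for codes \cite{KPS}, though the proof is different.

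The paper is organized as follows. Section \ref{sec:pre} fixes notation, and Section \ref{sec:gow} proves the bilinear estimate. Sections \ref{sec:char} and \ref{sec:loc} contain global and local estimates for characters. Proposition \ref{sparse} is proved in Section \ref{sec:sparse}, and the main theorems in Section \ref{sec:main}. Section \ref{sec:ex} gives the extremal examples.

\section{Notation and preliminaries}\label{sec:pre}

Fix $k\ge3$. Implied constants depend only on $k$ unless we say otherwise. We write $e(x)=e^{2\pi ix}$, and $\Omega(n)$ for the number of prime factors of $n$ with multiplicity.

Section \ref{sec:loc} produces a constant $c>0$ depending only on $k$; put $\lambda=c/8$. Choose positive constants
\[\eta,\quad\kappa,\quad\theta,\quad\sigma,\quad\gamma,\quad 1/K,\quad\eps,\]
each sufficiently small in terms of $k$ and those before it. A parameter $L$ then tends to infinity, and $o(1)$ refers to this limit. Put
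\[Y=L^{8/\lambda},\qquad \tau_0=L^{-13}Y^{-1},\qquad \tau=\tau_0^3,\qquad m=2\lceil L^2\tau^{-2}\rceil .\]
Since $m=L^{O(1)}$, we may assume that $m\le L^{\gamma K/4}$.

We use the following standard facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{ls} (Large sieve \cite{Ga}.) Summing over primitive $\chi$ of conductor at most $X$,
\[\sum_\chi\int_{-X}^X\Big|\sum_{n\le Z}a_n\chi(n)n^{it}\Big|^2dt\ll(Z+X^3)\sum_n|a_n|^2.\]
\item\label{weil} (Weil; see \cite[Chapter 11]{IK}.) A sum over $x\bmod p$ of a non-empty product of at most $k$ non-trivial characters at distinct translates of $x$ is $O(\sqrt p)$. So is $\sum_xe(P(x)/p)$ when $1\le\deg(P\bmod p)\le k<p$.
\item\label{sub} Let $P$ be a polynomial of degree at most $k$ in one or two variables over $\R$ or $\Q_p$, whose largest coefficient has absolute value $1$. The part of the unit ball on which $|P|\le\delta$ has measure $O(\delta^{c_1})$, where $c_1=c_1(k)\in(0,1]$.
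\item\label{vin} (\cite[Lemma 3.2]{GT2}.) There is an absolute $C$ with the following property. Let $0<\delta<1/2$, $Z\ge\delta^{-C}$ and $0<\rho\le\delta^C$. If $\|\phi u\|_{\R/\Z}\le\rho$ for at least $\delta Z$ integers $|u|\le Z$, then $\|q\phi\|_{\R/\Z}\le\delta^{-C}\rho/Z$ for some $1\le q\le\delta^{-C}$.
\item\label{harris} (Harris \cite{Hs}.) Bounded increasing functions of independent real random variables are non-negatively correlated.
\item\label{pajor} (Pajor \cite{Pa}.) A finite family $\mathcal T$ of sets shatters at least $|\mathcal T|$ sets. Here $E$ is \emph{shattered} if every subset of $E$ is the intersection of $E$ with a member of $\mathcal T$.
\end{enumerate}

The next lemma puts the set in Theorem \ref{finite} into a convenient form.

\begin{lemma}\label{prep}
Put $M_0=e^L$ and $\eps_0=\kappa\eps/20$. Every set of at least $M_0^{1-\eps_0}$ integers in $[1,M_0]$ contains a dilate of a set $B\subseteq\N$ with the following properties, for some $M\in[M_0^{1/3},M_0]$.
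\begin{enumerate}[label=(B\arabic*)]
\item $B\subseteq[M,(1+1/m)M]$ and $|B|\ge M^{1-\eps}$.
\item All prime factors of elements of $B$ exceed $L^K$.
\item For every $d$, at most $d^{\kappa-1}|B|$ elements of $B$ are divisible by $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ range over the integers with no prime factor above $L^K$. Then
\[\sum_{s>\sqrt{M_0}}\frac1s\le M_0^{-1/(4K)}\prod_{p\le L^K}\big(1-p^{-1+1/(2K)}\big)^{-1}=M_0^{-1/(4K)+o(1)},\]
and $\sum_s1/s=M_0^{o(1)}$. Hence some $s\le\sqrt{M_0}$ is the $L^K$-smooth part of at least $M_0^{1-\eps_0-o(1)}/s$ of our integers. Divide these by $s$. By the pigeonhole principle, at least $M_0^{1-2\eps_0}/s$ of the quotients lie in one interval $[M_1,(1+1/m)M_1]$; call their set $B_1$.

Choose $d$ to maximize $d^{1-\kappa}|B_1\cap d\N|$. Comparison with $d=1$ gives $d^\kappa\le2M_0^{2\eps_0}$ and $|B_1\cap d\N|\ge|B_1|/d$. Take $B=\{b\mid db\in B_1\}$ and $M=M_1/d$. Property (B3) follows from maximality.
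\end{proof}

Until the end of Section \ref{sec:count}, $B$ and $M$ are as in this lemma, and $N=M^m$. By (B2) and (B3), for $b$ uniform in any subset of $B$ of size at least $|B|/2$,
\begin{equation}\label{coprime}
\PP\big(\gcd(b,q)>1\big)\le m^{-3}\qquad(q\le\exp(L^7)).
\end{equation}

\section{Uniformity of multiplicative convolutions}\label{sec:gow}

Write $\Delta_hf(x)=f(x)\overline{f(x+h)}$, and let $\Delta_h=\Delta_{h_1}\cdots\Delta_{h_s}$ for $h\in\Z^s$. For finitely supported $f$, put $\|f\|_{U^s}^{2^s}=\sum_{x,h}\Delta_hf(x)$ and $\hat f(\phi)=\sum_xf(x)e(\phi x)$. Dirichlet convolution is denoted by $*$.

The following lemma says that \emph{removing a short factor from a convolution lowers the degree of its non-uniformity by one}.

\begin{lemma}\label{bilinear}
For every $s\ge1$ there is a $C$ with the following property. Let $0<\delta<1/2$ and $\delta^{-C}\le N_2\le N_1^{1/C}$. Let $\alpha$ and $\beta$ be $1$-bounded and supported in $[1,N_1]$ and $[N_2,3N_2]$, respectively. Suppose that $|\alpha*\beta|\le1/\delta$ and
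\[\|\alpha*\beta\|_{U^{s+1}}^{2^{s+1}}\ge\delta(N_1N_2)^{s+2}.\]
\begin{enumerate}[label=(\Roman*)]
\item If $s\ge2$, then $\|\alpha\|_{U^s}^{2^s}\ge\delta^CN_1^{s+1}$.
\item If $s=1$, then there are $\phi$ and $1\le q\le\delta^{-C}$ with $\|q\phi\|_{\R/\Z}\le\delta^{-C}/N_1$ and $|\hat\alpha(\phi)|\ge\delta^CN_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof constants depend on $s$. We write $x\gtrsim y$ for $x\ge\delta^{O(1)}y$, and ``many'' means a proportion $\gtrsim1$. Put $N_0=N_1N_2$ and $g=\delta\,\alpha*\beta$, and let $\mathcal C$ denote complex conjugation.

\emph{Step 1: common frequencies.} For $b\in[N_2,3N_2]$ put
\[I_j^b(\alpha,g)=\frac1{N_1N_0^j}\sum_{a\in\Z,\,y\in\Z^j}\alpha(a)\prod_{0\ne\omega\in\{0,1\}^j}\mathcal C^{|\omega|}g(ab+\omega\cdot y).\]
The hypothesis gives $\E_b|I^b_{s+1}(\alpha,g)|\gtrsim1$. Splitting the product according to the last coordinate of $\omega$ and applying the Cauchy--Schwarz inequality in $y_1,\dots,y_j$ gives
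\[|I^b_{j+1}(\alpha,g)|^2\ll N_1^{-1}\sum_{h\in\Z}I^b_j(\Delta_h\alpha,\Delta_{bh}g).\]
Hence $|I_2^b(\Delta_h\alpha,\Delta_{bh}g)|\gtrsim1$ for many pairs $(b,h)$ with $h\in[-N_1,N_1]^{s-1}$. By Fourier inversion and Parseval's identity, each such pair has a frequency $\psi$ with
\[|\widehat{\Delta_h\alpha}(b\psi)|\gtrsim N_1,\qquad|\widehat{\Delta_{bh}g}(\psi)|\gtrsim N_0.\]
The set on which $|\widehat{\Delta_h\alpha}|\gtrsim N_1$ has at most $\delta^{-O(1)}$ points that are $1/N_1$-separated. So for many $h$ there are a point $\phi$ of this set and many $b$, with frequencies $\psi_b$, such that
\begin{equation}\label{bpsi}
\|b\psi_b-\phi\|_{\R/\Z}\le1/N_1.
\end{equation}
Fix such an $h$, and call these $b$ good.

\emph{Step 2: the frequencies respect many cubes.} Let $G(x,b)=u_be(\psi_bx)$ for $b$ good and $1\le x\le3N_0$, and let $G=0$ otherwise. For suitable unimodular $u_b$,
\[\sum_{x,b}G(x,b)\prod_{\omega\in\{0,1\}^{s-1}}\mathcal C^{|\omega|}g(x+b\,\omega\cdot h)\gtrsim N_0N_2 .\]
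The factor indexed by $\omega$ is invariant under $(x,b)\mapsto(x-t\,\omega\cdot h,b+t)$. For $|t|\le N_2$, this map moves $x$ by $O(N_0)$. Apply the Cauchy--Schwarz inequality once in each of these $n=2^{s-1}$ directions to eliminate $g$. The sum over $x$ that remains is a geometric series. It follows that for many $(b,t)$ with $t\in[-N_2,N_2]^n$, all the numbers $b_\omega=b+\omega\cdot t$, $\omega\in\{0,1\}^n$, are good and
\begin{equation}\label{cube}
\Big\|\sum_\omega(-1)^{|\omega|}\psi_{b_\omega}\Big\|_{\R/\Z}\le\delta^{-O(1)}/N_0 .
\end{equation}

\emph{Step 3: $\phi$ is almost rational.} The integer polynomial
\[D(b,t)=\Big(\prod_\omega b_\omega\Big)\sum_\omega(-1)^{|\omega|}b_\omega^{-1}\]
is homogeneous of degree $r=2^n-1$. It is non-zero because the terms of the sum have distinct poles. Multiplying \eqref{cube} by $\prod b_\omega$ and using \eqref{bpsi}, we find that
\[\|\phi D(b,t)\|_{\R/\Z}\le\delta^{-O(1)}N_2^r/N_1\]
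on a set of many $(b,t)$.

Pick a monomial of $D$. By the Cauchy--Schwarz inequality, for many $u\in[-3N_2,3N_2]^r$ this set contains a parallelepiped with edges $u_1,\dots,u_r$ in the coordinate directions listed by the monomial. The alternating sum of $D$ over it is $au_1\cdots u_r$, with $a$ a fixed non-zero integer. Apply \ref{vin} in each $u_i$ in turn, pigeonholing the denominator each time. We obtain
\begin{equation}\label{major}
\|q\phi\|_{\R/\Z}\le\delta^{-O(1)}/N_1\quad\text{for some }1\le q\le\delta^{-O(1)}.
\end{equation}
This proves (II).

\emph{Step 4.} Let $s\ge2$. The frequencies in \eqref{major} lie in $\delta^{-O(1)}$ intervals, each so short that on it $\widehat{\Delta_h\alpha}$ varies by less than half of our lower bound. So one $\phi$ serves for many $h$, and $\sum_h|\widehat{\Delta_h\alpha}(\phi)|^2\gtrsim N_1^{s+1}$. For any $f$,
\[\sum_{h_1}|\widehat{\Delta_{h_1}f}(\phi)|^2=\int_0^1|\hat f(\psi)|^2|\hat f(\psi+\phi)|^2d\psi\le\|f\|_{U^2}^4.\]
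Taking $f=\Delta_{h_2}\cdots\Delta_{h_{s-1}}\alpha$ and summing proves (I).
\end{proof}

\section{Characters and the large sieve}\label{sec:char}

Identify primitive Dirichlet characters with characters $\chi=\prod_p\chi_p$ of $\prod_p\Z_p^\times$. Let $\cX$ be the group of pairs $\zeta=(\chi,t)$ with $t\in\R$, equipped with counting measure times Lebesgue measure. Let $\cX(X)$ be the part where the conductor and $|t|$ are at most $X$. For $n\in\N$ put
\[\zeta(n)=n^{it}\prod_p\chi_p\big(n/p^{\nu_p(n)}\big),\]
where $\nu_p$ is the $p$-adic valuation. This is unimodular and multiplicative in both $\zeta$ and $n$. It equals $\chi(n)n^{it}$ when $n$ is coprime to the conductor.

\begin{definition}
Let $\cG\cong\cX^{k-1}$ be the group of tuples $\xi=(\xi_0,\dots,\xi_{k-1})$, $\xi_j=(\chi_j,t_j)$, whose product is trivial. Let $r(\xi)$ be the least common multiple of the conductors, and put
\[H(\xi)=r(\xi)\big(1+\max_j|t_j|\big),\qquad\|\xi\|=\max_j\big(\E_{b,b'\in B}|\xi_j(b)-\xi_j(b')|^2\big)^{1/2}.\]
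\end{definition}

Both $\log H$ and $\|\cdot\|$ are subadditive, and the expectation above equals $2-2|\E_b\xi_j(b)|^2$.

Let $B'\subseteq B$ have at least $|B|/2$ elements. Let $b,b_1,b_2,\dots$ be independent and uniform in $B'$, and put $\hat\mu(\zeta)=\E\zeta(b)$. An integer $n$ has at most $j^{\Omega(n)}$ ordered factorizations into $j$ factors, so (B1) and (B2) give
\begin{equation}\label{atom}
\PP(b_1\cdots b_j=n)\le M^{-j(1-\gamma)}\qquad(j\le m).
\end{equation}
Given sets $B_i\subseteq B'\cap d_i\N$, put $\mu_i(\zeta)=\E\,1_{B_i}(b)\chi(b/d_i)b^{it}$. If $X\ge2$ and $j=\lceil4\log X/\log M\rceil\le m$, then \ref{ls} gives
\begin{equation}\label{sieve}
\int_{\cX(X)}|\mu_1\cdots\mu_j|^2\ll M^\eps X^{8\gamma}.
\end{equation}
For $j=1$ this uses (B1). For $j\ge2$ it uses \eqref{atom} and $M^j\le X^8$.

\begin{lemma}\label{count}
For $2\le X\le\exp(L^6)$, the set of $\xi\in\cG$ with $\|\xi\|\le L^{-4}$ and $H(\xi)\le X$ has measure $O(M^{k\eps}X^{8k\gamma})$.
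\end{lemma}

\begin{proof}
Take $B_i=B'=B$ and $d_i=1$ in \eqref{sieve}. By \eqref{coprime}, each component of such a $\xi$ has $|\mu_i|\ge1-O(L^{-8})$, while $j=O(L^5)$. So the integrand is $\gg1$ at each component.
\end{proof}

To handle integers that share factors with the modulus, we need a basis for all periodic functions. For $\ell=\prod p^{e_p}$, put $E_{\chi,\ell}=\prod_pE_{\chi_p,e_p}$, where
\[E_{\chi_p,e}(z)=\begin{cases}p^e1_{\nu_p(z)=e}\,\chi_p(z/p^e)&\text{if }\chi_p\ne1,\\ c_{p^e}(z)&\text{if }\chi_p=1,\end{cases}\]
and $c_q$ is the Ramanujan sum. Note that $|E_{\chi,\ell}(z)|\le\gcd(z,\ell)$.

If $\chi$ has conductor $r$ and $q=r\ell$, then $E_{\chi,\ell}(z)$ is a multiple of $\sum_{(a,q)=1}\bar\chi(a)e(az/q)$ and has mean square $\varphi(q)/r$. These functions are an orthogonal basis for the span of the $e(az/q)$ with $(a,q)=1$. Therefore
\begin{equation}\label{ram}
c_q(z-n)=\sum_{r\ell=q}\ \sum_{\operatorname{cond}\chi=r}\frac r{\varphi(q)}\,\overline{E_{\chi,\ell}(z)}\,E_{\chi,\ell}(n).
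\end{equation}

\begin{lemma}\label{coef}
Let $n=b_1\cdots b_{m'}$ with $m/2\le m'\le m$. Put $a(\zeta,\ell)=\E\,\vartheta E_{\chi,\ell}(n)n^{it}$, where $\vartheta$ is a $1$-bounded function of $\chi$, $\ell$ and the $b_i$ with $i>m/2$.
\begin{enumerate}[label=(\Roman*)]
\item $|a(\zeta,\ell)|\le\ell^{3\kappa}$.
\item $\int_{\cX(X)}|a(\zeta,\ell)|\,d\zeta\ll\ell^{3\kappa}M^\eps X^{8\gamma}$ for $2\le X\le N^{\kappa/20}$.
\item If $\vartheta=1$, $m'=m$, and $\ell$ and the conductor are at most $M$, then
\[|a(\zeta,\ell)|\le\ell^{3\kappa}\big(|\hat\mu(\zeta)|+m^{-2}\big)^{m-L},\qquad a(\zeta,1)=\big(\hat\mu(\zeta)+O(m^{-2})\big)^m.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The function $E_{\chi,\ell}(n)$ is a combination, with $1$-bounded coefficients, of the functions $d\,1_{d\mid n}\chi(n/d)$ for $d\mid\ell$. Split the event $d\mid n$ according to the numbers $d_i=\gcd(b_i,d/(d_1\cdots d_{i-1}))$. Each part is a product event $\{b_i\in B_i\text{ for all }i\}$ with $B_i\subseteq d_i\N$ and $\prod d_i=d$. By (B2), there are at most $\ell^{\gamma}$ non-empty parts in all.

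Each part contributes at most
\[d\prod_{i\le m/2}|\mu_i(\zeta)|\prod_{i>m/2}\PP(B_i).\]
By (B3), $|\mu_i|\le\PP(B_i)\le\min(1,2d_i^{\kappa-1})$, so this is at most $d^{\kappa+\gamma}$. This proves (I).

For (II), take $j$ as in \eqref{sieve}, so that $2j\le\kappa m/2$. The $2j$ smallest $d_i$ with $i\le m/2$ have product at most $d^\kappa$. Apply the Cauchy--Schwarz inequality and \eqref{sieve} to the corresponding factors, and bound the others as before.

For (III), note that $d_i>1$ for at most $L$ indices. For the others, \eqref{coprime} gives $|\mu_i-\hat\mu|\le m^{-2}$.
\end{proof}

\section{Local averages along progressions}\label{sec:loc}

A \emph{place} $v$ is a prime or $\infty$. A \emph{profile} is a family $y=(y_v)$ in which $y_p\in\{1,p,p^2,\dots\}$, $y_\infty\in\{1,2,4,\dots\}$, and almost all entries are $1$. Put $|y|=\prod y_v$. Profiles are multiplied and compared entrywise.

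Let $p_0\ge2k$ be a large constant depending only on $k$. A \emph{depth} is a profile $T$ with $T_\infty\ge2k$ and $T_p\ge p^2$ for $p\le p_0$. The depth records how small $d/x$ will be, at each place, in the progressions $x+jd$ that we count.

\begin{definition}\label{height}
Fix a depth $T$, and let $\xi\in\cG$.
\begin{enumerate}[label=(\Roman*)]
\item If $T_p=1$, let $h_p(\xi)$ be the $p$-part of $r(\xi)$. In this case, call $\xi$ \emph{light at $p$} if $(\chi_{j,p})_j$ is non-trivial and has order at most $p^{1/(4k)}$.
\item If $T_p>1$, write $\chi_{j,p}(z)=e(a_j\log z)$ on $1+T_p\Z_p$, where $a_j\in\Q_p$ and $e$ is the standard character of $\Q_p/\Z_p$. For $v=\infty$, put $a_j=t_j/2\pi$. In both cases put
\[\Phi(u)=\sum_ja_j\log(1+ju)=\sum_{l\ge1}\phi_lu^l,\qquad|\xi|_v=\sup_l|\phi_l|_vT_v^{-l}.\]
Let $h_p(\xi)=\max(1,|\xi|_p)$, and let $h_\infty(\xi)$ be the least power of $2$ that is at least $\max(1,|\xi|_\infty)$.
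\end{enumerate}
The profile $h(\xi)=(h_v(\xi))$ is the \emph{height} of $\xi$. A prime $p$ is \emph{active} for $\xi$ if $h_p(\xi)>1$, and $\infty$ is active if $h_\infty(\xi)\ge8$. Call $\xi$ \emph{inert} if it has no active place.
\end{definition}

In (II), $a_j$ is determined modulo $T_p^{-1}\Z_p$, and this ambiguity does not affect $h_p$.

\begin{lemma}\label{hprop}
Heights have the following properties.
\begin{enumerate}[label=(\Roman*)]
\item $h_p(\xi\xi'^{\pm1})\le\max(h_p(\xi),h_p(\xi'))$, and $|\xi|_\infty$ is a norm in $(t_1,\dots,t_{k-1})$.
\item If $T$ is replaced by $Ty$, the new height at $v$ is at most $\max(1,h_v/y_v)$.
\item Active primes divide $r(\xi)$. Conversely, $r(\xi)$ divides $C\prod_ph_pT_p^k$ for an integer $C=C(k)$, and $\max|t_j|\ll h_\infty T_\infty^k$. Thus $H(\xi)\ll|h(\xi)||T|^k$.
\item If $h_p(\xi)=y>1$ and $\xi$ is not light at $p$, then $h_p(\xi^i)\ge y^{1/2}$ for $0<|i|<y^{1/(4k)}$.
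\end{enumerate}
\end{lemma}

\begin{proof}
We may take $|a_j|_p$ to be at most the conductor of $\chi_{j,p}$, and this conductor is at most $\max(T_p,|a_j|_p)$. The numbers $l\phi_l=\pm\sum_ja_jj^l$, $1\le l<k$, determine $a_1,\dots,a_{k-1}$ through a fixed Vandermonde matrix. These facts give (I)--(III).

For (IV), if $T_p=1$ and $y=p$, then $\xi^i$ is non-trivial at $p$ because $\xi$ is not light. In all other cases, $h_p(\xi^i)=|i|_py$ in the stated range.
\end{proof}

The next two lemmas show that averages along progressions decay like a power of the height. For $\mathbf e\in\{0,1,\dots\}^k$, let $e_*\ge e_{**}$ be its two largest entries, and put
\[I_p(\xi,\mathbf e)=\int_{\Z_p^2}\prod_{j}g_j(x+jd)\,dx\,dd,\qquad g_j=\overline{E_{\chi_{j,p},e_j}}\big/\|E_{\chi_{j,p},e_j}\|_{L^2(\Z_p)}^2 .\]

\begin{lemma}\label{Ip}
If $T_p=1$, then
\[|I_p(\xi,\mathbf e)|\ll\min\big(p^{-e_*-e_{**}},\ p^{-\frac34(e_*+e_{**})}h_p(\xi)^{-c}\big).\]
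If also $h_p(\xi)=1$, then $I_p(\xi,0)=1$, and $I_p(\xi,\mathbf e)=0$ when exactly one $e_j$ is non-zero.
\end{lemma}

\begin{proof}
We have $|g_j|\le2$ and $\|g_j\|_1\ll p^{-e_j}$. Any two of the $x+jd$ are independent and uniform, since $p>k$. This gives the first bound. The last assertion holds because $c_{p^e}$ has mean zero for $e\ge1$.

Write $h_p=p^f$. If $f\le1$, the second bound follows from the first, except when $f=1$ and $\mathbf e=0$, where it follows from \ref{weil}.

Let $f\ge2$ and $s=\lceil f/2\rceil$. On $p^s\Z_p$ we have $\chi_{j,p}(1+z)=e(a_jz)$, where $\max|a_j|_p=p^f$, and $a_j=0$ if $\chi_{j,p}=1$. Replacing $x$ by $x+p^{s+e_*}z$ multiplies the integrand by $e\big(-p^{s+e_*}z\sum_ja_j/(x+jd)\big)$. After averaging over $z\in\Z_p$, only the points with $|P(x,d)|_p\le p^{s+e_*}$ contribute, where
\[P(x,d)=\sum_ja_j\prod_{i\ne j}(x+id).\]
Since $|P(-j,1)|_p=|a_j|_p$, some coefficient of $P$ has absolute value $p^f$. So \ref{sub} gives
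\begin{equation}\label{wild}
|I_p|\ll p^{c_1(e_*-f/3)}.
\end{equation}
The geometric mean of the first bound and \eqref{wild}, with weights $7/8$ and $1/8$, gives the second bound.
\end{proof}

The proof of \eqref{wild} is unchanged if the integrand is multiplied by a bounded function of $(x,d)\bmod p$.

\begin{lemma}\label{weights}
For each prime $p$ there is a function $w_p$ on $\Z_p^2$ which is periodic modulo $pT_p$, of size $O(T_p)$, invariant under multiplication by units, and supported where all $x+jd$ are units. There is also a smooth function $w_\infty(u)=T_\infty w_0(T_\infty u)$, where $w_0$ depends only on $k$ and has compact support in $(0,\infty)$. They can be chosen so that the averages
\[J_p(\xi)=\int_{\Z_p^2}w_p\prod_j\bar\chi_{j,p}(x+jd),\qquad J_\infty(\xi)=\int w_\infty(u)\prod_j(1+ju)^{-it_j}du\]
satisfy the following for all $\xi\in\cG$.
\begin{enumerate}[label=(\Roman*)]
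\item $J_p=1$ if $p$ is not active, and $|J_\infty-1|\le1/4$ if $\infty$ is not active.
\item $|J_v|\ll h_v(\xi)^{-c}$.
\item $J_p=0$ if $\xi$ is light at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $w_p$ will be a function of $u=d/x$ on the set where $x$ is a unit. There $\prod_j\chi_{j,p}(x+jd)=\omega(u)$, where $\omega(u)=\prod_j\chi_{j,p}(1+ju)$.

\emph{Case $T_p=1$.} Consider the functions $\omega$ that come from the trivial tuple and the light tuples, on the set of $u\bmod p$ with all $1+ju\ne0$. There are at most $p^{1/4}$ of them. By \ref{weil}, their Gram matrix differs from the identity by a matrix with absolute row and column sums $O(p^{-1/4})$. So some linear combination of them, with coefficients of total absolute value at most $2$, has inner product $1$ with the trivial one and $0$ with the others. After normalization this is $w_p$, and (I) and (III) hold. Property (II) follows from \ref{weil} if $h_p=p$, and from \eqref{wild} with $\mathbf e=0$ if $h_p>p$.

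\emph{Case $T_p>1$.} Let $w_p$ be the normalized indicator of $\{x\in\Z_p^\times,\ u\in T_p\Z_p\}$. Then $J_p=\int_{\Z_p}e(-\Psi(z))\,dz$, where $\Psi(z)=\Phi(T_pz)$. The largest coefficient of $\Psi$ has absolute value $|\xi|_p$, so (I) holds.

Suppose $h_p=p^f>1$. We have
\begin{equation}\label{deriv}
\Psi'(z)=P(z)\prod_{j=1}^{k-1}(1+jT_pz)^{-1},\qquad\deg P\le k-2.
\end{equation}
Let $\|P\|$ be the largest absolute value of a coefficient of $P$. The coefficient of $z^l$ in $\Psi$ has absolute value at most $\|P\|p^{-\max(0,l-k+1)}|l|_p^{-1}$. Hence $h_p\ll\|P\|\le h_p$.

If $f\ge2$, then $\Psi$ is affine modulo $\Z_p$ on each coset of $p^s\Z_p$, where $s=\lceil f/2\rceil$. Only the points with $|P(z)|_p\le p^s$ contribute, and \ref{sub} gives (II). If $f=1$ and $p>p_0$, then $p\Psi$ reduces modulo $p$ to a non-constant polynomial of degree less than $k$, and \ref{weil} gives (II). If $f=1$ and $p\le p_0$, then (II) is trivial.

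\emph{Case $v=\infty$.} Let $w_0\ge0$ have integral $1$ and support in $[10^{-4},10^{-3}]$. If $|\xi|_\infty\le4$, then $|\Phi|\le1/200$ on the support of $w_\infty$, which gives (I). For $\Psi(z)=\Phi(z/T_\infty)$, the analogue of \eqref{deriv} holds with $\|P\|\gg|\xi|_\infty$. Discard the set where $|P|\le h_\infty^{1/2}$, using \ref{sub}. The rest consists of $O(1)$ intervals on which $\Psi'$ is monotone, and integration by parts bounds their contribution by $O(h_\infty^{-1/2})$.
\end{proof}

\section{Characters that are almost constant on $B$}\label{sec:sparse}

Call $\xi\in\cG$ \emph{large} if $\|\xi\|\le\tau_0$ and $H(\xi)\le M$. Given a depth, a \emph{survivor} is a large $\xi$ that is not inert and is not light at any prime $p\le Y$. Put $\cK=\{\xi\mid h_v(\xi)=1\text{ for all }v\}$. This is the product of a finite group and a symmetric convex body in $\R^{k-1}$.

The following proposition says that \emph{at a suitable depth there are very few survivors}.

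\begin{proposition}\label{sparse}
There is a depth $T$ with $|T|\le M^{O(\eps/\eta)}$ such that:
\begin{enumerate}[label=(\Roman*)]
\item for each profile $y$, the large $\xi$ with $h(\xi)\le y$ are covered by $O(|y|^\eta)$ translates of $\cK\cK$;
\item $\sum_y|y|^{-3\lambda}=O(\eta)+o(1)$, where $y$ runs over the distinct heights of survivors.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\lambda_1=\lambda/(64k)$, $\delta=L^{-1/2}$ and
\[\rho(\xi)=L^{10}\|\xi\|+L^{-4}\log H(\xi).\]
The function $\rho$ is subadditive. It is at most $\delta$ on any product of at most $L^2$ large elements. The same is true for any product of $O(L)$ powers of large elements with exponents at most $Y$.

\emph{Step 1: choice of the depth.} Let the $U_v$ be independent, with $\PP(U_v\ge y)=y^{-\lambda_1}$ for each possible entry $y$ of a profile at $v$. Only finitely many places will matter. For a depth $T$ and $1\le r\le L^2$, put
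\[\mathcal B_{T,r}(U)=\{\xi\mid\rho(\xi)\le r,\ h(\xi)\le U\}.\]
Let $f_{T,r}(U)$ be its measure, and put
\[Z_{T,r}=\E f_{T,r}(U)=\int_{\rho\le r}|h(\xi)|^{-\lambda_1}d\xi .\]
By Lemmas \ref{count} and \ref{hprop}(III), and a dyadic decomposition in $|h|$,
\[1\ll f_{T,r}(1)\le Z_{T,r}\ll M^{k\eps}|T|^{8k^2\gamma}.\]
The lower bound comes from the $\xi$ with trivial $\chi_j$ and small $t_j$, by (B1).

Choose $T$ and $r\in(1+\delta\Z)\cap[1,L^2]$ to maximize $Z_{T,r}f_{T,r}(1)|T|^{-\eta}e^{-r}$. (The choice of $r$ serves the same purpose as that of a regular Bohr set in \cite{Bo}.) Comparison with the smallest depth and $r=1$ shows that $|T|\le M^{O(\eps/\eta)}$ and $r\le L$. We now drop the subscripts $T,r$.

Both $Z$ and $f(1)$ increase with the depth and the radius. Hence, for every profile $y$,
\begin{equation}\label{ext}
Z_{Ty,r}\le|y|^\eta Z,\qquad Z_{Ty,r+\delta}\le e^\delta|y|^\eta Z,\qquad f_{Ty,r+\delta}(1)\le e^\delta|y|^\eta f(1).
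\end{equation}
By Lemma \ref{hprop}(II), $\mathcal B_{T,r'}(Uy)\subseteq\mathcal B_{Ty,r'}(U)$ for every $r'$.

For (I), take a maximal set of large elements of height at most $y$ with no quotient of two of them in $\cK\cK$. The corresponding translates of $\mathcal B(1)$ are disjoint. They lie in $\mathcal B_{T,r+\delta}(y')$, where $y'$ is $y$ with $y_\infty$ doubled. By \eqref{ext}, there are $O(|y|^\eta)$ of them.

Let $\PP^*$ be the law of $U$ reweighted by $f(U)/Z$. Given $U_v\ge y$, the variable $U_v/y$ has the original law of $U_v$. So \eqref{ext} also gives
\begin{equation}\label{marg}
\PP^*(U_v\ge y)\le y^{\eta-\lambda_1}\le y^{-\lambda_1/2}.
\end{equation}

\emph{Step 2: small heights.} A \emph{pattern} $F$ is a non-empty set of at most $2L$ places, together with a possible active height $y_v\le Y$ at each. Put $y_F=\prod_{v\in F}y_v$. Let $A_F$ be the event that for each $v\in F$ there is a survivor $\xi^{(v)}$ such that
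\begin{itemize}
\item $h_v(\xi^{(v)})=y_v$,
\item no other place of $F$ is active for $\xi^{(v)}$, and
\item $h_w(\xi^{(v)})\le U_w$ for all $w\notin F$.
\end{itemize}
This event is increasing and depends only on the $U_w$ with $w\notin F$. We claim that
\begin{equation}\label{AF}
\PP(A_F)\ll\eta\,y_F^{-1/(16k)}.
\end{equation}

Let $F'=\{v\in F\mid U_v<y_v^{1/2}\}$ and $G=\prod_{v\in F'}\lceil y_v^{1/(4k)}\rceil$. On $A_F$, translate $\mathcal B(U)$ by each of the $G$ products
\[\prod_{v\in F'}(\xi^{(v)})^{i_v},\qquad0\le i_v<y_v^{1/(4k)}.\]
These translates are disjoint. Indeed, if two exponent vectors differ at a prime $p$, then the quotient of the products has $h_p\ge y_p^{1/2}>U_p$, by Lemma \ref{hprop}(I) and (IV). If they differ only at $\infty$, then the quotient has $|\cdot|_\infty>y_\infty/2\ge2U_\infty$.

On the translates, $\rho\le r+\delta$. The heights there are at most $U_py_p$ at the primes in $F$, at most $U_p$ at the other primes, and at most $16y_F^2U_\infty$ at $\infty$. So for a profile $y$ depending only on $F$, with $|y|\le y_F^7$, we have
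\[f_{Ty,r+\delta}(U)\ge f(U)\big(1+(G-1)1_{A_F}\big).\]
Condition on $(U_v)_{v\in F}$, which determines $G$, and apply \ref{harris} to $f$ and $1_{A_F}$. With \eqref{ext}, this gives
\[\PP(A_F)\,\E^*(G-1)\le e^\delta y_F^{7\eta}-1\ll\eta\,y_F^{1/(16k)}.\]

By \eqref{marg}, $\PP^*(v\in F')\ge1/2$ unless $y_v=O(1)$, and the latter happens at $O(1)$ places. Jensen's inequality therefore gives $\E^*G\gg y_F^{1/(8k)}$. For any one $v\in F$ we also have $\E^*(G-1)\ge\PP^*(U_v=1)\ge1-2^{-\lambda_1/2}$. Together these give $\E^*(G-1)\gg y_F^{1/(8k)}$, which proves \eqref{AF}.

Now let $U'$ be the entrywise minimum of $64k$ independent copies of $U$, so that $\PP(U'\ge y)=|y|^{-\lambda}$. If $A_F$ holds for $U'$, then it holds for every copy. This has probability $O(\eta^2y_F^{-4})$. Put $S=1+\sum_F1_{A_F}(U')$. Then
\begin{equation}\label{Sbound}
\|S-1\|_2\ll\eta\sum_Fy_F^{-2}\ll\eta .
\end{equation}

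\emph{Step 3: big heights.} Call $v$ \emph{big for $U$} if some large $\xi$ with $h(\xi)\le U$ has $h_v(\xi)>Y$. Let $n(U)$ be the number of such places.

A large element has at most $2L$ active places. So if $n(U)>3L^3$, we can choose $\lfloor L^2\rfloor$ large elements of height at most $U$, each having height above $Y$ at a prime where none of its predecessors does. The translates of $\mathcal B(1)$ by their subset products are disjoint. Hence $f_{Ty,r+\delta}(U)\gg2^{L^2}$ for a fixed profile $y$ supported at $\infty$ with $|y|=O(L^2)$. By \eqref{ext} and Markov's inequality,
\begin{equation}\label{bad}
\PP\big(n(U)>3L^3\big)\le M^{O(1)}2^{-L^2}.
\end{equation}

Let $\mathcal E$ be the event that the first of the $64k$ copies has at most $3L^3$ big places. A place that is big for $U'$ is big for the first copy, and all the other copies exceed $Y$ there. The latter events are independent across places and have probability at most $Y^{-\lambda/2}=L^{-4}$. Thus
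\begin{equation}\label{nbound}
\E\big[(2^{n(U')}-1)^21_{\mathcal E}\big]\le(1+3L^{-4})^{3L^3}-1=o(1).
\end{equation}

\emph{Step 4: counting.} Let $\mathcal T$ consist of the empty set and the sets of active places of the survivors with $h(\xi)\le U'$. By Lemma \ref{hprop}(III), $|\mathcal T|\le2M$.

Suppose $\mathcal T$ shatters $E$. Then each $v\in E$ is the only active place in $E$ of some such survivor. The places at which this survivor has height above $Y$ are big for $U'$. The remaining places of $E$, if any, form a pattern $F$ for which $A_F$ holds. So \ref{pajor} gives $|\mathcal T|\le2^{n(U')}S$. By \eqref{Sbound}, \eqref{bad}, \eqref{nbound} and the Cauchy--Schwarz inequality,
\[\E|\mathcal T|-1=O(\eta)+o(1).\]

For each set $E$ that is the set of active places of a survivor, let $h_E$ be the least value of $|h(\xi)|$ among such survivors. Then $\PP(E\in\mathcal T)\ge h_E^{-\lambda}$. The heights with active set $E$ contribute to the sum in (II) at most
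\[O\Big(h_E^{-\lambda}\prod_{p\in E}(p^{2\lambda}-1)^{-1}\Big)=O(h_E^{-\lambda}).\]
Summing over $E$ proves (II).
\end{proof}

Fix this depth $T$. We next remove a few elements from $B$ so that the inert characters cannot cancel one another.

\begin{lemma}\label{prune}
There is a set $B'\subseteq B$ with $|B'|\ge(1-\tau_0^2/100)|B|$, whose elements are coprime to every $T_p$, with the following property. Let $\|\cdot\|'$ and $\hat\mu$ be defined using $B'$. If $\xi$ is inert and $\|\xi\|'\le\tau$, then
\[\prod_j\hat\mu(\xi_j)^m=(1+o(1))\prod_j|\hat\mu(\xi_j)|^m .\]
\end{lemma}

\begin{proof}
First remove the elements that share a factor with $\prod T_p$; by \eqref{coprime}, their proportion is at most $m^{-3}$. The \emph{oscillation} of $\zeta$ on a set is the maximum of $|\zeta(b)-\zeta(b')|$ there.

Repeat the following step for as long as possible. Find a component $\zeta$ of an inert element which, on the current set, has variance at most $\tau^2$ and oscillation above $\tau^{1/4}$. Remove the points at which $\zeta$ differs from its mean by more than $\tau^{1/2}$. This removes a proportion at most $\tau$ and leaves $\zeta$ with oscillation at most $2\tau^{1/2}$.

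Suppose that this produces $\zeta_1,\dots,\zeta_{\lfloor L\rfloor}$. By Lemma \ref{hprop}(III), their conductors divide one integer of size $O(|T|^k)$, and their frequencies $t$ are $O(|T|^k)$. So two distinct subset products have quotient $n^{it}$ with $|t|\le1$, which has oscillation at most $1/m$ by (B1). Let $i$ be the largest index at which the subsets differ. Just before step $i$, the oscillation of $\zeta_i$ was at most $1/m+2L\tau^{1/2}<\tau^{1/4}$, a contradiction. So the process stops within $L$ steps, at a set $B'$ of the required size.

Let $\xi$ be inert with $\|\xi\|'\le\tau$, and fix $b_0\in B'$. On $B'$ we can write $\xi_j(b)=\xi_j(b_0)e^{i\psi_j(b)}$, where $\psi_j=O(\tau^{1/4})$ and $\psi_j$ has variance $O(\tau^2)$. Since $\prod_j\xi_j=1$, we have $\sum_j\psi_j=0$. By Taylor's formula, the argument of $\hat\mu(\xi_j)/\xi_j(b_0)$ is $\E\psi_j+O(\tau^{9/4})$. The argument of $\prod_j\hat\mu(\xi_j)^m$ is therefore $O(m\tau^{9/4})=o(1)$.
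\end{proof}

The size of $B'$ ensures that $\|\xi\|'\le\tau$ implies $\|\xi\|\le\tau_0$.

\section{Multiplicative largeness implies arithmetic richness}\label{sec:main}

\subsection{Arithmetic progressions in product sets}\label{sec:count}

\begin{theorem}\label{finite}
For every $k\ge3$ there are $\eps_k,C_k>0$ with the following property. If $M$ is large and $B\subseteq\{1,\dots,M\}$ has at least $M^{1-\eps_k}$ elements, then for some $m\le(\log M)^{C_k}$ the set $\{b_1\cdots b_m\mid b_i\in B\}$ contains a $k$-term arithmetic progression.
\end{theorem}

\begin{proof}
By Lemma \ref{prep}, we may assume (B1)--(B3). Take $T$ and $B'$ from Section \ref{sec:sparse}, and let $b_1,\dots,b_m$ be independent and uniform in $B'$. Let $\mathcal S$ be the set of primes with $p\le Y$ or $T_p>1$. No prime of $\mathcal S$ divides an element of $B'$, and $\prod_{p\in\mathcal S}pT_p=N^{o(1)}$. Put
\[F(z)=z\,\PP(b_1\cdots b_m=z),\qquad w(x,d)=x^{-2}w_\infty(d/x)\prod_{p\in\mathcal S}w_p(x,d),\]
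and
\[\Lambda(F)=\sum_{x,d\ge1}w(x,d)\prod_{j=0}^{k-1}F(x+jd).\]
It suffices to show that $\Lambda(F)\ne0$.

\emph{Step 1: a model for $F$.} Put $m_2=\lfloor\theta m\rfloor$, $m_1=m-(k-2)m_2$, $N_1=M^{m_1}$ and $Q=N^\sigma$. Let $n_1=b_1\cdots b_{m_1}$ and $n_2=b_{m_1+1}\cdots b_m$. Then $F=\alpha*\beta^{*(k-2)}$, where
\[\alpha(z)=z\,\PP(n_1=z),\qquad\beta(z)=z\,\PP(b_1\cdots b_{m_2}=z).\]
Both are $O(N^\gamma)$ by \eqref{atom}. Fix a smooth $V\ge0$ supported in $[-1,1]$ with integral $1$, and let $V_Q(y)=Q^2V(Q^2y)$. Put
\[\alpha^\sharp(z)=\E\sum_{q\le Q}c_q(z-n_1)V_Q\big(\log(z/n_1)\big),\qquad F^\sharp=\alpha^\sharp*\beta^{*(k-2)}.\]

If $q\le Q$ and $|\phi-a/q|\le Q/N_1$, then
\begin{equation}\label{agree}
\widehat{\alpha^\sharp}(\phi)=\hat\alpha(\phi)+O(N_1/Q).
\end{equation}
To see this, expand the Ramanujan sums. The frequency $-a/q$ contributes $\E\,n_1e(\phi n_1)+O(N_1/Q)$, and summation by parts bounds the others by $Q^{O(1)}$.

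Write $V_Q(y)=\frac1{2\pi}\int\tilde V(t/Q^2)e^{-ity}dt$. The function $\tilde V$ is $1$-bounded and decays rapidly. Below, conductors never exceed $Qn_2\le N^{\kappa/20}$. So after multiplication by $\tilde V(t/Q^2)$, the bound of Lemma \ref{coef}(II) holds for all $X\ge2$. Expanding $\alpha^\sharp$ by \eqref{ram} gives
\[|\alpha^\sharp(z)|\le N^{O(\gamma)}\sum_{\ell\le Q}\gcd(z,\ell)\,\ell^{3\kappa-1}\le Q^{4\kappa}.\]
By the divisor bound, $|F|,|F^\sharp|\le Q^{5\kappa}$.

We claim that for some $c_2=c_2(k)>0$,
\[\|F-F^\sharp\|_{U^{k-1}}^{2^{k-1}}\le Q^{-c_2+O(\kappa)}N^k.\]
Otherwise, normalize $\alpha-\alpha^\sharp$, $\beta$ and their successive convolutions to be $1$-bounded, and apply Lemma \ref{bilinear} with $s=k-2,\dots,1$. Each application removes one factor $\beta$. If $c_2$ is small enough, the last one contradicts \eqref{agree}.

In the range $x\asymp N$, the function $N^2w$ is a superposition of linear phases with total mass $N^{o(1)}$. These phases can be absorbed into the factors with $j=0,1$ without changing their $U^{k-1}$ norms. The generalized von Neumann inequality \cite{Go} bounds a normalized count of $k$-term progressions in $1$-bounded functions by a constant times the normalized $U^{k-1}$ norm of any one of them. Replacing the factors one at a time, we get
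\[\Lambda(F)=\Lambda(F^\sharp)+o(1).\]

\emph{Step 2: expansion in characters.} Put $n=n_1n_2$. Detecting $n_2\mid z$ by additive characters gives
\[F^\sharp(z)=\E\sum_{q/\gcd(q,n_2)\le Q}c_q(z-n)V_Q\big(\log(z/n)\big).\]
All the periods here are at most $N^\kappa$, and the smooth factors vary on the scale $N/Q^2$. With an error $N^{-1+O(\kappa)}$, we may therefore replace the sum over $(x,d)$ by the integral of the smooth factors times the mean of the periodic ones.

Insert \eqref{ram} and the integral for $V_Q$. At $p\in\mathcal S$, both $n$ and $z=x+jd$ are units. If $\chi_p\ne1$, only $\nu_p(\ell)=0$ contributes, with weight $p/(p-1)$. If $\chi_p=1$, the values $\nu_p(\ell)=0,1$ contribute, with weights $1$ and $1/(p-1)$, whose sum is again $p/(p-1)$. So we may take $\ell$ coprime to $\mathcal S$, extract the factors $p/(p-1)$, and replace the cutoff on $q$ by an average $\vartheta\in[0,1]$ of such cutoffs. This $\vartheta$ depends only on $\chi$, $\ell$ and $n_2$. It equals $1$ when $\ell$ and the conductor are at most $M$.

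Invariance under scaling, at each place, forces the product of the $k$ characters to be trivial. We obtain $\Lambda(F^\sharp)=C_{\mathcal S}\Sigma+o(1)$, where $C_{\mathcal S}\ge(2\pi)^{1-k}$ and
\begin{equation}\label{series}
\Sigma=\int_\cG\sum_{\ell_0,\dots,\ell_{k-1}}\prod_j\tilde V(t_j/Q^2)a(\xi_j,\ell_j)\prod_{v\in\mathcal S\cup\{\infty\}}J_v(\xi)\prod_{p\notin\mathcal S}I_p\big(\xi,(\nu_p(\ell_j))_j\big)\,d\xi .
\end{equation}
Here $a$ is as in Lemma \ref{coef}, and the $\ell_j$ are coprime to $\mathcal S$.

\emph{Step 3: the tail.} We show that the terms with $H(\xi)>M$ or $\max\ell_j>M$ contribute $o(1)$. Fix a dyadic range $X/2\le H(\xi)\le X$. We bound the absolute sum of its terms with an extra weight $\prod\ell_j^\kappa$.

Say that $p\notin\mathcal S$ \emph{belongs to $j$} if it divides $\ell_j$ and no other $\ell_i$. By Lemma \ref{Ip}, in a non-zero term every such prime divides $r(\xi)\le X$. Choose $j_0$ to maximize the product of $h_p(\xi)$ over the primes belonging to $j_0$. Use the first bound of Lemma \ref{Ip} at the primes belonging to some $j\ne j_0$, the second bound at the other primes outside $\mathcal S$, and Lemma \ref{weights} at the remaining places. This gains a factor $|h(\xi)|^{-c/k}\ll|T|^cX^{-c/k}$. The implied constants at the active places multiply to $O(X^{c/(2k)})$. Those at the primes dividing some $\ell_j$ are absorbed by a further weight $\prod\ell_j^\kappa$, since these primes exceed $Y$.

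For each $j_0$, sum in the following order, from the inside out. Constants here may depend on $\kappa$.
\begin{enumerate}[label=(\roman*)]
\item Sum over the part of $\ell_{j_0}$ at the primes belonging to $j_0$, using Lemma \ref{coef}(I). These primes divide $r(\xi)$, so $\sum\ell^{5\kappa-3/4}\ll X^\kappa$.
\item Integrate over the $\xi_j$ with $j\ne j_0$, which determine $\xi$. By Lemma \ref{coef}(II), this costs $O(M^{k\eps}X^{8k\gamma})$.
\item For each $j\ne j_0$, sum over the part of $\ell_j$ at the primes belonging to $j$. Its radical is at most $X$, so $\sum\ell^{5\kappa-1}\le X^{6\kappa}\sum\ell^{5\kappa-1}\operatorname{rad}(\ell)^{-6\kappa}\ll X^{6\kappa}$.
\item Sum over the valuations at the primes dividing at least two of the $\ell_j$. This gives $\prod_p(1+O(p^{-5/4}))\ll1$.
\end{enumerate}
The total is $O(M^{O(\eps/\eta)}X^{-c/(3k)})$. Summing over $X$, and recalling the extra weight, we see that the tail is $O(M^{-\kappa/2})$.

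\emph{Step 4: the remaining terms.} Now $H(\xi)\le M$ and all $\ell_j\le M$, so Lemma \ref{coef}(III) applies and $\tilde V(t_j/Q^2)=1+o(1)$. Put
\[W(\xi)=\prod_j|\hat\mu(\xi_j)|^m,\qquad\mathfrak M=\int_\cK W .\]
By (B1), the $\xi$ with trivial $\chi_j$ and small $t_j$ show that $\mathfrak M\gg1$.

If $\|\xi\|'>\tau$, then some $|\hat\mu(\xi_j)|\le1-\tau^2/4$. Such $\xi$ contribute at most $M^{O(1)}e^{-L^2/4}=o(1)$, both to $\Sigma$ and to $\mathfrak M$. Every other $\xi$ is large and satisfies
\[\prod_j|a(\xi_j,\ell_j)|\ll W(\xi)\prod_j\ell_j^{3\kappa},\qquad\prod_ja(\xi_j,1)=(1+o(1))\prod_j\hat\mu(\xi_j)^m.\]
For $p\notin\mathcal S$, Lemma \ref{Ip} shows that
\[\sum_{\mathbf e}p^{3\kappa\sum_je_j}|I_p(\xi,\mathbf e)|=\begin{cases}O(h_p^{-c})&\text{if $p$ is active,}\\1+O(p^{-5/4})&\text{otherwise.}\end{cases}\]
There are three cases.

If $\xi$ is light at some $p\le Y$, it contributes nothing, by Lemma \ref{weights}(III).

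If $\xi$ is inert, the terms with some $\ell_j>1$ contribute $o(W(\xi))$, since the primes outside $\mathcal S$ exceed $Y$. By Lemmas \ref{weights}(I) and \ref{prune}, the remaining term has real part at least $(3/4-o(1))W(\xi)$. Every element of $\cK$ is inert and has $H\le M$. So the inert elements contribute at least $\mathfrak M/2$ to $\operatorname{Re}\Sigma$.

If $\xi$ is a survivor, it contributes $O(W(\xi)|h(\xi)|^{-4\lambda})$. We claim that
\begin{equation}\label{dom}
\int_{\xi'\cK\cK}W\ll\mathfrak M\qquad\text{for every }\xi'\in\cG.
\end{equation}
Let $\cK_0$ be $\cK$ with its convex body halved. Let $\phi$ be the convolution square of $1_{\cK_0}$ on $\cG$, divided by the measure of $\cK_0$. Then $1_{\cK_0}\ll\phi\le1_\cK$, and $\phi$ has non-negative Fourier transform. Since $m$ is even, $W$ is an average of characters of $\cG$. Hence
\[\int\phi(\xi)W(\xi'\xi)\,d\xi\le\int\phi W\le\mathfrak M.\]
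As $O(1)$ translates of $\cK_0$ cover $\cK\cK$, this proves \eqref{dom}. By Proposition \ref{sparse}, the survivors contribute
\[O\Big(\mathfrak M\sum_y|y|^{\eta-4\lambda}\Big)=\big(O(\eta)+o(1)\big)\mathfrak M .\]

The constant in $O(\eta)$ depends only on $k$. Since $\eta$ is small, $\operatorname{Re}\Sigma\ge\mathfrak M/4\gg1$. Therefore $\Lambda(F)\ne0$.
\end{proof}

\subsection{Geo-arithmetic patterns in sparse semigroups}

To pass from a semigroup to its dense subsets, we adapt the arguments of \cite[Theorems 8.7 and 8.8]{BG}.

\begin{theorem}\label{main}
Let $R$ be a subsemigroup of $(\N,\cdot)$ with $\gr(R)=1$, and let $A\subseteq R$ satisfy $d^*_{(R,\cdot)}(A)>0$. For all $k$ and all endomorphisms $\varphi_1,\dots,\varphi_n$ of $R$, there are $z\in R$ and a $k$-term arithmetic progression $P\subseteq R$ such that
\[\{z\varphi_i(y)\mid y\in P,\ 1\le i\le n\}\subseteq A.\]
In particular, $A$ is AP-rich and contains patterns \eqref{geo} for all $k$ and $n$.
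\end{theorem}

\begin{proof}
Theorem \ref{finite}, applied to $R\cap[1,M]$ for suitable large $M$, shows that $R$ is AP-rich.

Let $\nu$ be an invariant mean with $\nu(A)>0$, and put
\[A_y=\{z\in R\mid z\varphi_i(y)\in A\text{ for all }i\}.\]
We use the IP Szemer\'edi theorem of Furstenberg and Katznelson in the form \cite[Theorem 7.5]{BG}. It gives $\beta>0$ such that $R'=\{y\in R\mid\nu(A_y)\ge\beta\}$ is $\mathrm{IP}_r^*$ for some $r$, and hence syndetic in $R$. Thus $\nu(R')>0$.

Let $P_0\subseteq R$ be a long arithmetic progression. By invariance, the mean over $s$ of $|sP_0\cap R'|$ is $\nu(R')|P_0|$, so some $s\in R$ attains at least this value. Taking the mean of $\sum_{y\in sP_0\cap R'}1_{A_y}$, we find a $z$ that lies in $A_y$ for at least $\beta\nu(R')|P_0|$ elements $y\in sP_0$. If $P_0$ is long enough, Szemer\'edi's theorem finds a $k$-term progression among these elements. The last assertion is the case $\varphi_i(y)=y^i$.
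\end{proof}

\section{Extremal examples}\label{sec:ex}

The following examples show that no growth exponent below $1$ suffices in Theorem \ref{main}, even when $A=R$.

\begin{theorem}\label{sharp}
Let $k\ge4$ and $0<\alpha<1-3/k$. There is a semigroup $R$ generated by primes, with $\gr(R)\ge\alpha$, that contains no $k$-term arithmetic progression.
\end{theorem}

\begin{proof}
Let $p_1>k$ be large. Select each prime $p>p_1$ independently with probability $p^{\alpha-1}$, and let $R$ be generated by $1$ and the selected primes. Almost surely $x^{\alpha+o(1)}$ primes up to $x$ are selected, so $\gr(R)\ge\alpha$.

If $R$ contains a $k$-term progression, then dividing by the greatest common divisor gives one in $R$ with pairwise coprime terms. Consider any $k$-term progression with pairwise coprime terms and no prime factors up to $p_1$. Let $r>1$ be the product of the three smallest radicals of its terms. The progression lies in $R$ with probability at most $r^{-s}$, where $s=(1-\alpha)k/3>1$.

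These three terms and their positions determine the progression. Their ratios solve one of $O(1)$ equations $au+bv=1$ in rationals $u,v$ composed of primes dividing $r$. By Evertse's theorem \cite{E}, such an equation has at most $C^{\Omega(r)+1}$ solutions, with $C$ absolute. So the probability that $R$ contains a $k$-term progression is
\[O\Big(\prod_{p>p_1}(1+Cp^{-s})-1\Big),\]
which is less than $1$ when $p_1$ is large.
\end{proof}

Let $\alpha_k$ be the supremum of $\gr(R)$ over the subsemigroups with no $k$-term progression. Theorems \ref{finite} and \ref{sharp} show that $1-3/k\le\alpha_k<1$. The upper bound that our proof gives is very close to $1$, and we leave two questions open.

\begin{question}
What is $\alpha_k$? A random model, in which $R$ has about $N^{2-k(1-\alpha)}$ primitive $k$-term progressions up to $N$, suggests $1-2/k$.
\end{question}

\begin{question}
Can the number of factors $m$ in Theorem \ref{finite} be bounded in terms of $k$ alone?
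\end{question}

\end{document}
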